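\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathbf{p}}

\begin{document}

\title{\Large\bf Partial Hyperbolic Flocks of Deficiency One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}:
We prove that, for all but finitely many prime powers $q$, any $q$ pairwise disjoint conics of the hyperbolic quadric of $\mathrm{PG}(3,q)$ extend to a flock. Non-extendable examples are known for $q=4,5,7,9$, and it was open whether infinitely many exist. Equivalently, for large $q$, if $q$ rows of a Latin square on $\mathrm{PG}(1,q)$ lie in $\mathrm{PGL}(2,q)$, then so does the last row. The result holds in every characteristic and needs no hypothesis on automorphisms.

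\section{Introduction}

Let $q$ be a prime power. A \emph{conic} of the hyperbolic quadric $Q^+(3,q)$ is a non-singular plane section, and a \emph{partial flock} is a set of pairwise disjoint conics. A partial flock with $q+1$ conics covers the quadric and is called a \emph{flock}. One with $q$ conics has \emph{deficiency one}, and it \emph{extends} if it is contained in a flock.

The flocks of $Q^+(3,q)$ were classified by Thas \cite{T1,T2} and by Bader and Lunardon \cite{BL}. They are the sharply transitive subsets of $\mathrm{PGL}(2,q)$; see \cite{EM} for a short treatment and \cite{BM} for the recent analogue in $\mathrm{SL}(2,q)$. In 1989, Johnson \cite{J} showed that partial flocks of deficiency one correspond to translation planes with spread in $\mathrm{PG}(3,q)$ that admit a Baer group of order $q-1$. This raised the problem of when they extend.

For the quadratic cone, Payne and Thas \cite{PT} proved that they always do. For the hyperbolic quadric, non-extendable examples were found by Johnson \cite{J}, Johnson and Pomareda \cite{JP}, Biliotti and Johnson \cite{BJ}, and, by computer, Royle \cite{R}. To our knowledge, neither an infinite family of such examples nor an unconditional extension theorem for infinitely many $q$ has been found. Table 1 collects the known results.

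\begin{table}[h]
\centering
\caption{Known results on flocks and on deficiency one}
\begin{tabular}{|c|c|c|c|c|}\hline
Quadric & Deficiency & $q$ & Result & Reference\\ \hline
hyperbolic & $0$ & even & linear & \cite{T1}\\ \hline
hyperbolic & $0$ & odd, $\neq 11,23,59$ & linear or Thas & \cite{T2,BL}\\ \hline
cone & $1$ & all & always extends & \cite{PT}\\ \hline
hyperbolic & $1$ & $4,5,7,9$ & need not extend & \cite{J,JP,BJ,R}\\ \hline
\end{tabular}
\end{table}

We show that there are only finitely many non-extendable examples. We first derive power sum identities for the $q+1$ uncovered points. If the partial flock does not extend, these identities force the uncovered points onto the graph of an inseparable rational function. That is impossible over a prime field, and further power sums exclude it in general.

Section 2 contains the identities and the auxiliary lemmas. Section 3 describes the uncovered points and settles prime fields. Section 4 treats arbitrary $q$, and Section 5 states what remains open.

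\section{Preliminaries}

Let $p$ be the characteristic of $\F_q$. Put $[x,y]=x_1y_2-x_2y_1$, write $x\parallel y$ if $[x,y]=0$, and let $V_n$ be the space of binary forms of degree $n$. We identify $Q^+(3,q)$ with $\mathrm{PG}(1,q)\times\mathrm{PG}(1,q)$. The conics are then the sets $[s,Mt]=0$ with $M\in\mathrm{GL}(2,q)$.

Throughout, $\cF$ is a set of $q$ matrices representing a partial flock of deficiency one. Each line of the quadric has exactly one uncovered point. We represent these points by pairs of vectors $(a_j,b_j)$, $0\le j\le q$, so $\cF$ extends if and only if they form a conic. For fixed $k$, the relation $Mb_k\parallel a_j$ is a bijection between $\cF$ and the indices $j\ne k$.

The first lemma is a form of Segre's lemma of tangents \cite{S}.

\begin{lemma}\label{tangent}
The vectors can be scaled so that
\begin{equation}\label{star}
[a_j,Mb_j]=[a_k,Mb_k]\quad\text{whenever } M\in\cF \text{ and } Mb_k\parallel a_j .
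\end{equation}
\end{lemma}

\begin{proof}
Let $F(s,t)=\prod_{M\in\cF}[s,Mt]$. Since $F$ has degree $q$ in $t$, we can scale $b_j$ so that $F(a_j,b_j)=1$. The form $F_M=F/[s,Mt]$ has degree $q-1$ in each variable. So it is a function on the quadric, and its sum along every line is zero.

On the line $t=b_k$ it is nonzero only at $a_k$ and $a_j$. On the line $s=a_j$ it is nonzero only at $b_k$ and $b_j$. Hence $F_M(a_k,b_k)=-F_M(a_j,b_k)=F_M(a_j,b_j)$, which is (\ref{star}).
\end{proof}

We assume (\ref{star}) from now on. It depends only on the tensors $\p_j=a_j\otimes b_j$. It is preserved by multiplying all $\p_j$ by one scalar and by changing coordinates in either factor. It is also preserved by exchanging the factors and inverting the matrices; we call this operation \emph{symmetry}.

For $r\ge1$ define linear maps $\Gamma_r$ of $V_{2r}$ and $H_r$ of $V_r$ by
$$\Gamma_rf(t)=\sum_{M\in\cF}\frac{f(Mt)}{(\det M)^r},\qquad H_rg(t)=\sum_{j}g(a_j)[b_j,t]^r .$$

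\begin{lemma}\label{moments}
For all $k$ and all $f\in V_{2r}$,
\begin{equation}\label{I}
\Gamma_rf(b_k)=\sum_{j\ne k}f(a_j)\left(\frac{[b_j,b_k]}{[a_j,a_k]}\right)^r .
\end{equation}
In particular, every $(s,t)=(a_k,b_k)$ satisfies
\begin{equation}\label{J}
\Gamma_r([\,\cdot\,,s]^rg)(t)=H_rg(t)\quad\text{for all } g\in V_r .
\end{equation}
\end{lemma}

\begin{proof}
If $Mb_k=\mu a_j$, then (\ref{star}) reads $\mu^{-1}\det M\,[b_k,b_j]=\mu[a_k,a_j]$. Thus
\begin{equation}\label{det}
\mu^2/\det M=[b_j,b_k]/[a_j,a_k].
\end{equation}
This gives (\ref{I}), and (\ref{J}) is the case $f=[\,\cdot\,,a_k]^rg$.
\end{proof}

We often use affine coordinates. One $a_j$ is parallel to $(1,0)$. The others are scaled to $(a,1)$ with $a\in\F_q$, and their partners are written $b(a)$. A polynomial $f(X)$ of degree less than $2r$ is an element of $V_{2r}$ vanishing at $(1,0)$, so
\begin{equation}\label{Iaff}
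\Gamma_rf(b(a'))=\sum_{a\in\F_q\setminus\{a'\}}f(a)\left(\frac{[b(a),b(a')]}{a-a'}\right)^r .
\end{equation}

From here on, \emph{bounded} means bounded by an absolute constant, and \emph{almost all} means all but a bounded number. We assume that $q$ is large in terms of the finitely many constants that occur.

\begin{lemma}\label{curve}
If almost all $\p_j$ lie on a curve $Z\subset\overline{\F}_q^{\,4}$ of bounded degree, then $\cF$ extends.
\end{lemma}

\begin{proof}
Discarding a bounded number of points, we may assume that every component of $Z$ consists of tensors of rank at most one and contains at least two $\p_j$. The directions $\alpha(\p),\beta(\p)$ of the two factors are then nonconstant functions on each component. Let $E_1$ and $E_2$ be their sets of values at the poles of $\p$. Both sets have bounded size. Let $\ell_M$ be the linear form with $\ell_M(s\otimes t)=[s,Mt]$.

\emph{Each $M\in\cF$ maps a point of $E_2$ to a point of $E_1$.}
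The $q+1$ pairs $(\p,\p')=(\p_k,\p_j)$ with $Mb_k\parallel a_j$ satisfy
$$\alpha(\p')=M\beta(\p),\qquad \ell_M(\p')=\ell_M(\p).$$
The first equation holds identically on no component of $Z\times Z$. By B\'ezout's theorem, both equations hold on some irreducible curve in $Z\times Z$ through at least two of the pairs. Take a place of this curve at which $\p$ has a pole. If $\ell_M(\p)$ is regular there, then $\ell_M$ kills the leading term of $\p$, so $M\beta(\p)=\alpha(\p)\in E_1$. Otherwise $\p'$ has a pole too, and $M\beta(\p)=\alpha(\p')\in E_1$.

Call $(\xi,\eta)\in E_1\times E_2$ \emph{rich} if at least $q/(10|E_1||E_2|)$ members of $\cF$ map $\eta$ to $\xi$. The rich pairs account for at least $9q/10$ members. Fix a component $Z_1$ containing the largest number of the $\p_k$, and a pole $w$ of $\p$ on $Z_1$.

\emph{The place $w$ determines the rich pairs up to conjugation.}
Let $(\xi,\eta)$ be rich. A quotient of two distinct members of $\cF$ has no rational fixed point, so $\xi$ and $\eta$ have degree two over $\F_q$. Choose coordinates over $\F_{q^2}$ in which $\xi=\eta=0$ and $\bar\xi=\bar\eta=\infty$, and write $\p=y\,(\alpha,1)\otimes(\beta,1)$. The members in question act as $\beta\mapsto c\beta$, and for them (\ref{star}) becomes
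$$y\beta(\alpha-\alpha')=y'\alpha'(\beta-\beta').$$
A positive proportion of all pairs $(\p_k,\p_j)$ satisfy this and have $\p_k\in Z_1$. Only $O(q)$ such pairs lie on a product of components where the equation is not an identity. So it is an identity on $Z_1\times Z_2$ for some component $Z_2$.

Suppose $\beta(w)\ne0,\infty$. Substituting two points $\p'$ with different $\alpha'$ shows that $y$ and $y\alpha$, and hence $\p$, are regular at $w$. This is false, so $\beta(w)\in\{\eta,\bar\eta\}$. By symmetry, $\alpha(w)\in\{\xi,\bar\xi\}$.

Now scale the coordinates so that both copies of $\mathrm{PG}(1,q)$ become the group $C$ of $(q+1)$-th roots of unity. At least $9q/10$ members of $\cF$ have the form $\beta\mapsto c\beta$ or $\beta\mapsto c'/\beta$ with $c,c'\in C$. Conics of the two kinds meet exactly when $c'/c\in C^2$.

If only one kind occurs, let $\cF_0$ consist of all conics of that kind; this is a linear flock. If both occur, then $q$ is odd, all $c$ lie in one coset of $C^2$, and all $c'$ lie in the other. These cosets give a flock $\cF_0$, the Thas flock. A conic outside $\cF_0$ meets at least $(q+1)/2$ members of $\cF_0$, so it is not in $\cF$. Hence $\cF\subset\cF_0$.
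\end{proof}

\begin{corollary}\label{generic}
Suppose that $\cF$ does not extend. Consider a bounded number of equations of bounded degree in $(s,t)$ that hold at $(\lambda a_k,\lambda^{-1}b_k)$ for all $k$ and all $\lambda\ne0$. For $t=(\tau,1)$ with $\tau$ an indeterminate, they have infinitely many solutions $s$ over the algebraic closure of $\F_q(\tau)$.
\end{corollary}

\begin{proof}
Otherwise the solutions $(s,\tau)$ lie on a curve of bounded degree and on boundedly many planes $\tau=\text{constant}$. Each plane accounts for at most one index $k$, so Lemma \ref{curve} applies.
\end{proof}

\begin{lemma}\label{sphere}
If $[a_k,b_k]=\pm1$ for all $k$, then $\cF$ extends.
\end{lemma}

\begin{proof}
Suppose not, and put $\epsilon_k=[a_k,b_k]$. Let $r\le\min(6,p-1)$. By Corollary \ref{generic}, equations (\ref{J}) hold along one of the two lines $[s,t]=\pm1$. We homogenize in $s$ and use that the powers $[\,\cdot\,,s]^r$ span $V_r$. This gives
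$$\Gamma_r(g'g)(t)=(\pm1)^rg'(t)\,H_rg(t)\qquad(g,g'\in V_r).$$
The left side is symmetric in $g$ and $g'$. So $H_r$ is a scalar $\kappa_r$, and $\Gamma_r$ is the scalar $(\pm1)^r\kappa_r$. Taking the trace of $H_r$,
$$(r+1)\kappa_r=\sum_j(-\epsilon_j)^r .$$
If $p\le7$, then $r=p-1$ gives $0=1$. Hence $p>7$ and $\Gamma_2$, $H_2$ both equal the scalar $\kappa=1/3$. By (\ref{J}) with $r=1$, either $\kappa_1=0$ or all $\epsilon_k$ are equal. We now evaluate in two ways
$$\Sigma_k=\sum_{l\ne k}\ \sum_{j\ne l}\frac{[a_k,a_j]^2[a_j,b_k][b_j,b_k]^2}{[a_j,a_l][b_l,b_k]} .$$

\emph{First evaluation.} Suppose $\epsilon_k=1$. Applying one element of $\mathrm{SL}(2,q)$ to both factors, take $a_k=(1,0)$ and $b_k=(0,1)$. For $j\ne k$ write $a_j=(\alpha_j,1)$ and $b_j=y_j(1,\beta_j)$. Then
$$\Sigma_k=\sum_{j\ne k}y_j^2\alpha_jc_j,\qquad c_j=\sum_{l\ne j,k}\frac1{y_l(\alpha_j-\alpha_l)} .$$
By (\ref{det}), the member of $\cF$ belonging to $j$ is, up to a scalar,
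$$M=\begin{pmatrix}\alpha_j\gamma_j-y_j^{-1}&\alpha_j\\ \gamma_j&1\end{pmatrix}$$
for some $\gamma_j$. Consider $\psi(t)=\sum_l1/([Mt,a_l][t,b_l])$. For $t=(\tau,1)$, separating the terms $l=k$ and $l=j$ gives
$$\psi=(-\tau^{-1}+\gamma_j)+(\tau^{-1}+\beta_j)-c_j+O(\tau).$$
So $\psi$ is regular at $b_k$. The same cancellation occurs at each $b_l$, and these are the only possible poles. As $\psi$ is homogeneous of degree $-2$, it is zero. Thus $c_j=\gamma_j+\beta_j$.

Compare the coefficients of $\tau$ in $\Gamma_2(x_1x_2^3)=\kappa x_1x_2^3$ and $H_2(x_1x_2)=\kappa x_1x_2$, and the constant terms in $H_1x_2=\kappa_1x_2$. With sums over $j\ne k$,
\begin{equation}\label{three}
\sum(4y_j^2\alpha_j\gamma_j-y_j)=\kappa,\qquad -2\sum y_j^2\alpha_j\beta_j=\kappa,\qquad \sum y_j=\kappa_1 .
\end{equation}
Therefore $\Sigma_k=(\kappa_1-\kappa)/4$. Negating all $b_j$ negates $\Sigma_k$, $\kappa_1$ and $\epsilon_k$. So for every $k$,
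\begin{equation}\label{first}
\Sigma_k=(\kappa_1-\epsilon_k\kappa)/4 .
\end{equation}

\emph{Second evaluation.} From $\epsilon_lb_j=[b_j,b_l]a_l+[a_l,b_j]b_l$ we get
$$[b_j,t]^2=[a_l,t]^2[b_j,b_l]^2+[b_l,t]\,T_{jl}(t),$$
where $T_{jl}(t)=2[b_j,b_l][a_l,b_j][a_l,t]+[a_l,b_j]^2[b_l,t]$. Substitute this into $\Sigma_k$ with $t=b_k$, and sum the first part over $j$ by (\ref{I}) at the index $l$. The result is $\Sigma_k=\sum_{l\ne k}\Omega_l(a_k,b_k)$, where
$$\Omega_l(s,t)=-\kappa\epsilon_l[s,b_l]^2[a_l,t]^2+\sum_{j\ne l}\frac{[s,a_j]^2[a_j,t]\,T_{jl}(t)}{[a_j,a_l]} .$$
The middle equation of (\ref{three}) gives $\Omega_k(a_k,b_k)=-\kappa\epsilon_k+\kappa\epsilon_k=0$. Hence $\Sigma_k=\Omega(a_k,b_k)$ for the single form $\Omega=\sum_l\Omega_l$ of bidegree $(2,2)$.

\begin{itemize}
\item Suppose all $\epsilon_k$ are equal, say to $1$. Then $\kappa_1=-1/2$, and (\ref{first}) gives $\sum_k\Sigma_k=-5/24$. On the other hand, $H_2=\kappa$ implies $\sum_k[a_k,x]^2h(b_k)=\kappa h(x)$ for all $h\in V_2$. So $\sum_k\Omega_l(a_k,b_k)=-\kappa^2$ for each $l$, and $\sum_k\Sigma_k=-1/9$. The two values differ by $7/72$, which is nonzero as $p>7$.
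\item Suppose both signs occur. Then $\kappa_1=0$, so all $(a_k,b_k)$ satisfy $\Omega(s,t)=-[s,t]/12$. By Corollary \ref{generic}, this equation holds identically on one of the two quadrics $[s,t]=\pm1$. Its left side is even in $s$ and its right side is odd, so it holds nowhere on the other.
\end{itemize}
Both cases are contradictory.
\end{proof}

In equations such as $b_k=w(a_k)$ with $w$ a rational function, $a_k$ and $b_k$ are read as points of $\F_q\cup\{\infty\}$. A rational function is \emph{separable} if its derivative is nonzero. The last two lemmas are needed only in Section 4.

\begin{lemma}\label{even}
Let $q$ be even, let $h\ge1$ be a bounded power of $2$, and let $w\in\F_q(X)$ be separable of bounded degree. If $b_k^{\,h}=w(a_k)$ for almost all $k$, then $\cF$ extends.
\end{lemma}

\begin{proof}
Suppose not. Use affine coordinates in which the index at infinity is not exceptional. Regard $w$ as a coprime pair of polynomials with Wronskian $W\ne0$. Let $x^{(h)}$ denote the coordinatewise power of a vector, and define $\tilde w$ by $\tilde w(z)^{(h)}=w(z^h)$. Put
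$$m=2h-1,\qquad r=mh,\qquad n=r-m .$$
For non-exceptional $a'=z^h$, write $b(a')=\eta\,\tilde w(z)$. Apply (\ref{Iaff}) to $f=(X-a')^ng$ with $\deg g<2r-n$. After division by $\eta^r$ we get $K_g(a')=\eta^rL_g(z)$, where
\begin{align*}
K_g(Y)&=\sum_{a\in\F_q}g(a)\left(\frac{[b(a)^{(h)},w(Y)]}{a-Y}\right)^m,\\
L_g(z)&=g(z^h)W(z^h)^m+\Gamma_r\big((X-z^h)^ng\big)(\tilde w(z)).
\end{align*}
Both functions have bounded degree. If some $L_g$ is nonzero, then almost all $\p_k$ lie on a curve of bounded degree, contrary to Lemma \ref{curve}. So all $L_g$ and $K_g$ vanish. As $K_1$ would have a pole at each exceptional $a$, there are no exceptions.

Let $z\in\overline{\F}_q$ with $W(z^h)\ne0$. Since $L_g=0$, the functional $f\mapsto\Gamma_rf(\tilde w(z))$ on polynomials of degree less than $2r$ kills the multiples of $(X-z^h)^{n+1}$, but not $(X-z^h)^n$. For two values of $z$ these multiples together span the whole space. So a general fibre of $\tilde w$ is a single point, and $\deg w=1$. If $h=1$, then $\cF$ extends.

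Let $h\ge2$ and $N=2h^2$. Then $n<N$, $n+N<2r$ and $hN>2r$. The polynomials $\gamma_i(z)=\Gamma_r(X^i)(\tilde w(z))$ have degree at most $2r$, and $\gamma_{i+N}=z^{hN}\gamma_i$ for $i\le n$. Hence $\gamma_0=\dots=\gamma_n=0$. The functional therefore kills $(X-z^h)^n$, a contradiction.
\end{proof}

\begin{lemma}\label{stairs}
Let $\nu_0,\nu_1,\ldots$ be vectors over $\F_q$, and let $R\ge1$, $L\ge18R$ and $n_0\ge8$ be integers. For $f=\sum f_nX^n$ put $\nu_m(f)=\sum f_n\nu_{m+nR}$. Suppose that the map $f\mapsto(\nu_m(f))_{0\le m<L}$ has rank at most $8$ on polynomials of degree at most $n_0$. Then some $\phi\ne0$ of degree at most $8$ has $\nu_m(\phi)=0$ for all $m\le n_0R$.
\end{lemma}

\begin{proof}
Take $\phi\ne0$ of degree at most $8$ in the kernel. Suppose the least $m_0$ with $\nu_{m_0}(\phi)\ne0$ satisfies $L\le m_0\le n_0R$. At least ten integers $n$ have $m_0-L<nR\le m_0-8R$. For these, $X^n\phi$ has degree at most $n_0$, and its image has first nonzero entry in position $m_0-nR$. These images are linearly independent, a contradiction.
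\end{proof}

\section{The Uncovered Points}

In this section we describe the uncovered points of a partial flock that does not extend.

\begin{theorem}\label{insep}
Let $q$ be sufficiently large, and suppose that $\cF$ does not extend. Then there are a power $P>1$ of $p$ and a separable $v\in\F_q(X)$ such that $b_k=v(a_k^P)$ for all $k$ with at most one exception. The degree $e=P\deg v$ satisfies $e<q/2$ if $q$ is odd, and $e<q$ if $q$ is even.
\end{theorem}

\begin{proof}
Let $r=2$ if $q$ is odd and $r=1$ if $q$ is even, so that $r<p$. We first show that some nonzero $x\in\F_q^2$ has the property
\begin{equation}\label{deg}
\Gamma_rf=0\quad\text{for all } f\in V_{2r} \text{ with } f(x)=0 .
\end{equation}
We may assume $\Gamma_r\ne0$. By Corollary \ref{generic}, equations (\ref{J}) have infinitely many solutions $s$ for $t=(\tau,1)$.

$\bf{Case\;1}$: $H_r\ne0$. The solutions have infinitely many directions, so their powers $[\,\cdot\,,s]^r$ span $V_r$. By (\ref{J}), the Hankel form $(g,g')\mapsto\Gamma_r(gg')(t)$ has rank one. Hence $\Gamma_rf(t)=w(t)f(x(t))$ for a form $w$ and a coprime pair of forms $x$, with $\deg w+2r\deg x=2r$.

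If $\deg x=0$, we have (\ref{deg}). Otherwise we may change coordinates so that $x(t)=t$. Then $\Gamma_r$ is a nonzero scalar, and by (\ref{J}) so is $H_r$. Again by (\ref{J}), $[a_k,b_k]^r$ is a nonzero constant. After rescaling, this contradicts Lemma \ref{sphere}.

$\bf{Case\;2}$: $H_r=0$. The functional $f\mapsto\Gamma_rf(t)$ kills $[\,\cdot\,,s]^rV_r$ for some $s\ne0$. A nonzero functional on $V_{2r}$ has at most one such direction $s$. Being the only common root of some forms of degree $r<p$, this direction is defined over $\F_q(\tau)$. Represent it by a coprime pair of forms $x(t)$.

If $r=1$, then $\Gamma_1f=w\,f(x)$ for a form $w$ of degree $2-2\deg x$. If $r=2$, then $\Gamma_2f=w_1\,\partial_1f(x)+w_2\,\partial_2f(x)$. These two derivatives are independent functionals at every nonzero vector, so $w_1,w_2$ are forms, of degree $4-3\deg x$.

In both cases $\deg x\le1$, and $a_k\parallel x(b_k)$ unless all the forms $w$ vanish at $b_k$. So $\deg x=1$ and at most one $k$ is exceptional. Two permutations cannot differ at just one point. Hence the uncovered points form a conic, a contradiction.

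This proves (\ref{deg}). Take affine coordinates with $x=(1,0)$. By (\ref{Iaff}),
\begin{equation}\label{vanish}
\sum_{a\ne a'}\frac{[b(a),b(a')]^r}{(a-a')^i}=0\qquad(a'\in\F_q,\ 1-r\le i\le r).
\end{equation}
Let $\Phi(X,t)$ be the polynomial of degree less than $q$ in $X$ with $\Phi(a,t)=[b(a),t]^r$ for all $a\in\F_q$. The cases $i\le0$ show that $\sum_aa^m\Phi(a,t)=0$ for $m<r$. So $\deg_X\Phi\le q-1-r$. For $i\ge1$, the sum in (\ref{vanish}) is minus the coefficient of $(X-a')^i$ in $\Phi(X,b(a'))$. Therefore
\begin{equation}\label{order}
(X-a')^{r+1}\ \text{ divides }\ \Phi(X,b(a')).
\end{equation}

We claim that $\Phi=c(X)[u(X),t]^r$ for a polynomial $c$ and a coprime pair $u=(u_1,u_2)$. This is clear for $r=1$. For $r=2$, write $\Phi=\phi_0t_1^2+2\phi_1t_1t_2+\phi_2t_2^2$ in a basis whose first vector is $b(a')$. Then $\phi_0$ has a triple zero at $a'$, and $\phi_1(a')=0$. So the discriminant of $\Phi$ has a double zero at every element of $\F_q$. Its degree is at most $2q-6$, so it vanishes, and the claim follows.

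Put $e=\max\deg u_i$, so that $1\le e\le(q-1-r)/r$. For $a\in\F_q$ we have $c(a)\ne0$ and $b(a)\parallel u(a)$. By (\ref{order}), $[u(X),u(a)]$ has a multiple zero at $a$. Thus the Wronskian $u_1'u_2-u_1u_2'$ vanishes on $\F_q$. For odd $q$ its degree is less than $q$. For even $q$ it equals $(u_1u_2)'$, which is a square of degree less than $2q$. So it is zero. Since $u_1$ and $u_2$ are coprime, both are polynomials in $X^p$, and the theorem follows.
\end{proof}

As $p\le e<q$, the prime case is immediate.

\begin{corollary}
For every sufficiently large prime $q$, every partial flock of deficiency one of $Q^+(3,q)$ extends.
\end{corollary}

\section{Extension over Arbitrary Finite Fields}

We now exclude the inseparable functions left by Theorem \ref{insep}.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that, for every prime power $q>q_0$, every partial flock of deficiency one of $Q^+(3,q)$ extends to a flock.
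\end{theorem}

\begin{proof}
Suppose $\cF$ does not extend. By Theorem \ref{insep} and symmetry,
$$b_k=v(a_k^P),\qquad a_k=v'(b_k^{P'}),$$
each with at most one exception. Here $v$ and $v'$ are separable functions of degrees $d$ and $d'$; in this proof a prime never denotes a derivative. Put $e=dP$ and $e'=d'P'$. Raising to the power $q/P'$, we have
\begin{equation}\label{sep}
a_k^{q/P'}=\tilde v(b_k)\quad\text{for at least $q$ indices } k,
\end{equation}
with $\tilde v$ separable of degree $d'$.

Keep the coordinates of the previous proof and write $b(a)=y(a)u(a)$, where $y(a)\ne0$. The B\'ezoutian
$$\mathcal{B}(X,Y)=\frac{[u(X),u(Y)]}{X-Y}=\sum_{l<e}X^lE_l(Y)$$
of a coprime pair is nonsingular; that is, the $E_l$ are linearly independent. They have degree less than $e$, and $\mathcal B(X,X)=0$. For $\deg f<2r$, equation (\ref{Iaff}) becomes
\begin{equation}\label{bez}
\Gamma_rf(b(a'))=y(a')^r\sum_{a\in\F_q}f(a)\,y(a)^r\,\mathcal B(a,a')^r .
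\end{equation}

$\bf{Step\;1}$: \emph{Let $\rho\le q$ be a power of $p$ with $e\ge18q/\rho$. Then there are $A,B\in V_{2\rho}$ with $B\ne0$ such that, writing $a_k=(a_{k1},a_{k2})$,}
\begin{equation}\label{AB}
a_{k2}^\rho A(b_k)=a_{k1}^\rho B(b_k)\quad\text{for all } k .
\end{equation}
The image of $H_\rho$ lies in the span of $t_1^\rho$ and $t_2^\rho$, so $\ker H_\rho$ has codimension at most $2$. For $g\in\ker H_\rho$, equation (\ref{J}) is (\ref{AB}) with $A=\Gamma_\rho(x_1^\rho g)$ and $B=\Gamma_\rho(x_2^\rho g)$.

Suppose $B=0$ for all such $g$. Raising (\ref{bez}) to the power $R=q/\rho$ and using the independence of the $E_l$ gives
$$\sum_ag(a)^Ry(a)a^l=0\qquad(l<e).$$
Apply Lemma \ref{stairs} with $\nu_m=\sum_ay(a)a^m$, $L=e$ and $n_0=\rho$. It yields $\sum_a\phi(a^R)y(a)a^m=0$ for all $m\le q$. So $\phi(a^R)y(a)$ vanishes on $\F_q$. This is impossible, as $\phi$ has at most $8$ roots.

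$\bf{Step\;2}$: \emph{If $P'\ge3$, then $e<18pP'$.}
Otherwise apply Step 1 with $\rho=q/(pP')$ and raise (\ref{AB}) to the power $p$. By (\ref{sep}), the form $\tilde v_2A^p-\tilde v_1B^p$ has $q$ zeros, where $\tilde v=\tilde v_1/\tilde v_2$. Its degree $2q/P'+d'$ is less than $5q/6$ by the bounds in Theorem \ref{insep}. Hence $\tilde v=(A/B)^p$, contrary to separability.

$\bf{Step\;3}$: \emph{Neither $P$ nor $P'$ equals $2$.}
Let $q$ be even. We first show that $e,e'\le q/4$. If $e>q/4$, Step 1 with $\rho=128$ gives $a_k^\rho=w(b_k)^{\rho_1}$ for almost all $k$. Here $w$ is separable, $\rho_1$ is a power of $2$, and $\rho_1\deg w\le2\rho$. If $\rho_1\le\rho$, this contradicts Lemma \ref{even} with the factors exchanged. Otherwise $\rho_1=2\rho$ and $\deg w=1$. Then $b_k^2$ is a function of $a_k$ of degree one, again contradicting Lemma \ref{even}. By symmetry it now suffices to exclude $P'=2$.

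(i). Suppose $P'=2$ and $P\ge4$. By Step 2 and symmetry, $e'<36P$. If $e\ge36(e'+2)$, choose $\rho$ with $18q/e\le\rho<36q/e$, so that $\rho(e'+2)<q$. Then (\ref{AB}) forces $v'(X^2)^\rho=A/B$ identically. So $d'=1$, contrary to Lemma \ref{even}.

Hence $e<36(e'+2)$, and $d=e/P$ is bounded. Now $b_k^{q/P}=w(a_k)$ for almost all $k$, with $w$ separable of degree $d$. By Lemma \ref{even}, we may assume $q/P>100d$. The functions $w(v'(X^2))$ and $X^{q/P}$ agree at $q-1$ points, and the sum of their degrees is $de'+q/P<q-1$. So they are equal. This forces $q/P=2$, a contradiction.

(ii). Suppose $P=P'=2$. The function $v'(v(X^2)^2)$ has degree $4dd'$ and at least $q-1$ fixed points. So by symmetry we may assume $d\ge72$. Put $\rho=q/16$ and $r=3\rho$. For $g\in V_{2\rho}$, equation (\ref{I}) gives
$$\Gamma_r([\,\cdot\,,a_k]^{4\rho}g)(b_k)=\sum_jg(a_j)[a_j,a_k]^\rho[b_j,b_k]^\rho[b_j,b_k]^{2\rho}.$$
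On a subspace $G\subset V_{2\rho}$ of codimension at most $8$, the right side is zero for all $k$. For $g\in G$ put $A=\Gamma_r(x_1^{4\rho}g)$ and $B=\Gamma_r(x_2^{4\rho}g)$. As in Step 2, $\tilde v_2A^2-\tilde v_1B^2$ has $q$ zeros, and its degree is $3q/4+d'<q$. Separability of $\tilde v$ forces $B=0$. Since $3e<q$, equation (\ref{bez}) now gives the polynomial identity
$$\sum_ag(a)^{16}y(a)^3\,\mathcal B(a,Y)^3=0\qquad(g\in G).$$

If $\mathcal B_v$ is the B\'ezoutian of $v$, then
$$\mathcal B(X,Y)^3=(X-Y)\,[u(X),u(Y)]\,\mathcal B_v(X^2,Y^2)^2 .$$
The four polynomials $Y^\delta u_i(Y)$, with $\delta\in\{0,1\}$ and $i\in\{1,2\}$, are linearly independent over $\F_q(Y^4)$. As $\mathcal B_v$ is nonsingular,
$$\sum_ag(a)^{16}y(a)^3u_i(a)a^{\delta+4l}=0\qquad(l<d).$$
Apply Lemma \ref{stairs} to the vectors $\nu_m=\big(\sum_ay(a)^3u_i(a)a^{\delta+4m}\big)_{i,\delta}$, with $R=4$, $L=d$ and $n_0=q/8$. The nonzero functions $z_i(a)=\phi(a^{16})y(a)^3u_i(a)$ then satisfy $\sum_az_i(a)a^{\delta+4m}=0$ for all $m\le q/2$.

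Because $a^q=a$, this covers every exponent below $q$ that is not $3$ modulo $4$. So $z_1$ and $z_2$ are given by polynomials in $X^4$ of degree less than $q$. The polynomial $z_1u_2-z_2u_1$ is a square of degree less than $2q$ that vanishes on $\F_q$, so it is zero. Thus $u_1/u_2\in\F_q(X^4)$, contrary to $P=2$.

$\bf{Step\;4}$: \emph{We have $d=d'=1$ and $PP'=q$.}
By Steps 2 and 3 and symmetry,
\begin{equation}\label{both}
dP<18pP',\qquad d'P'<18pP .
\end{equation}
Let $Q<q$ be the power of $p$ for which $PP'Q$ is a power of $q$. Composing the two relations between $a_k$ and $b_k$ gives a separable function of degree $dd'$ that agrees with $X^Q$ at $q-1$ points.

If $q\ge p^3$, then $dd'+Q<324q^{2/3}+q/2<q-1$. If $q=p^2$, then $p$ is odd, $P=P'=p$, $Q=1$ and $dd'<q/4$. In both cases the two functions are equal. Hence $Q=1$ and $dd'=1$.

$\bf{Step\;5}$: \emph{The final contradiction.}
By symmetry and a change of coordinates, assume $P\le P'$ and $u=(X^P,1)$. Let $r\ge1$ and $n\ge0$ satisfy $r(P-1)+n\equiv0\pmod{q-1}$. Let $g$ be a polynomial with $\deg g<2r-n$ and $\sum_ag(a)y(a)^r=0$. For $f=(X-a')^ng$, the right side of (\ref{Iaff}) is $-g(a')y(a')^{2r}$. Hence
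$$-g(a')=\sum_{i=0}^n\binom ni(-a')^{i}\,\Gamma_r(X^{n-i}g)(a'^P,1)\qquad(a'\in\F_q).$$
As a function on $\F_q$, therefore, $g$ lies in the span $S$ of the monomials $a^{i+Pl}$ with $0\le i\le n$ and $0\le l\le2r$. Only one linear condition was imposed on $g$. It thus suffices to find two monomials of degree less than $2r-n$ whose span meets $S$ trivially.
\begin{itemize}
\item If $p\ge5$, take $r=(q-1)/(p-1)$ and $n=0$. Then $S$ consists of polynomials in $z=a^P$ of degree at most $2r<q/2$. The monomials $a^{(p-1)P/p}$ and $a^{(p-2)P/p}$ equal $z^{(p-1)q/p}$ and $z^{(p-2)q/p}$, whose exponents lie between $q/2$ and $q$.
\item If $p\le3$, then $c=P'/P$ is bounded by (\ref{both}), so $P$ is large. Take $r=c(P+1)$ and $n=c-1$. As $2r<3P'$, reduction by $a^q=a$ leaves in $S$ only exponents congruent to $0,1,\ldots,c+1$ modulo $P$. So we can take $a^{c+2}$ and $a^{c+3}$.
\end{itemize}
This completes the proof.
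\end{proof}

For $q>59$, every flock of $Q^+(3,q)$ is linear or a Thas flock \cite{T1,T2,BL}. This gives a classification.

\begin{corollary}
For all sufficiently large $q$, every partial flock of deficiency one of $Q^+(3,q)$ is obtained by deleting one conic from a linear flock or a Thas flock.
\end{corollary}

\begin{remark}
Under Johnson's correspondence \cite{J}, the partial flock extends exactly when the $q+1$ components of the fixed Baer subplane form a regulus. By Theorem \ref{main}, for $q>q_0$ this holds in every translation plane with spread in $\mathrm{PG}(3,q)$ that admits a Baer group of order $q-1$.
\end{remark}

\section{Conclusion}

Non-extendable partial flocks of deficiency one of $Q^+(3,q)$ exist for only finitely many $q$, so the known examples belong to no infinite family. The constant $q_0$ is effective, since it comes from B\'ezout's theorem and degree counts, but we have not computed it. In particular, we do not prove that $q=4,5,7,9$ are the only exceptions. Partial flocks of larger deficiency also remain open.

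\end{document}
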